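# On Runtime Enforcement with Look-Ahead

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monitor synthesis for enforcing Hennessy–Milner logic with recursion (recHML) has concentrated on its safety fragment. We study deterministic monitors that can also inspect the current state of a system to a finite depth. Depth one reveals refusals, and the depth may grow without bound during a run. Over finitely many actions, we prove that it is decidable whether such a monitor enforces a given formula of *full* recHML. This holds for any finite repertoire of suppressions, replacements and insertions, and under any recHML assumption on the system. If some monitor works, then a finite-state monitor with constant look-ahead works and can be synthesised. The underlying synthesis theorem extends the solution of regular delay games from words to branching systems. Its decision problem is in 4EXPTIME, and is 3EXPTIME-complete over deterministic systems. For monitors that may take over from a faulty system, we identify the enforceable formulas exactly and show that recognising them is EXPTIME-complete.

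**Keywords:** Enforceability, Monitor Synthesis, Look-Ahead, Delay Games, Modal μ-Calculus

## 1 Introduction

Runtime enforcement places a monitor between a system and its environment [19, 25]. The monitor must make every system obey a specification (*soundness*), and must leave alone the systems that already obey it (*transparency*). It is built before the system is known. The basic question is which specifications have such a monitor.

Aceto, Cassar, Francalanza and Ingólfsdóttir [2] posed this question for recHML, a presentation of the modal μ-calculus, and developed a synthesis procedure for its safety fragment sHML. They also argued that a formula as simple as $[\mathit{req}]\mathsf{ff}\vee[\mathit{ans}]\mathsf{ff}$ is out of reach, because their monitors learn nothing about branches that are not taken. As next steps they proposed larger fragments, insertions and replacements, and instrumentation that reveals refusals.

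We take these three steps together. Before each action, a monitor may test the current system state to a finite depth of its choice, called its *look-ahead*. For a fixed look-ahead, classical synthesis methods apply [8, 17]. The difficulty is that no bound is given. A negative answer must exclude every monitor, including those that have infinitely many states, are not computable, and look further ahead at every step. Our contributions are as follows.

**Decidability:** For every recHML specification relating a system's actions to a monitor's decisions, one can decide whether a single monitor meets it on all systems (Theorem 9). In particular, enforceability is decidable for the whole logic (Corollary 10).

**Synthesis:** Unbounded memory and unbounded look-ahead never help. A finite monitor with constant look-ahead can be constructed whenever any monitor exists. Over deterministic systems, we give matching triply exponential bounds on the decision time and on the look-ahead (Theorem 9 and Proposition 17).

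**Expressiveness:** If a monitor may replace a faulty system by a substitute, the enforceable formulas are exactly the satisfiable ones expressible in sHML with recursion-free tests. Membership in this class is EXPTIME-complete (Theorem 19).

For linear-time specifications, the corresponding synthesis results are the theory of delay games [10, 11, 14]. That theory summarises a block of input by its effect on the states of an automaton. A block of a computation tree has unboundedly many exits, each with its own continuation, and the monitor sees all these continuations without knowing which exit will be taken. We summarise a block by its worst-case effect when its exits range over a *set* of continuations. We then show that the fixpoint computation which solves the game can be carried out on these sets.

**Structure of the paper:** Section 2 fixes notation, and Sections 3 and 4 define monitors and enforcement. Section 5 contains the synthesis theorem and Section 6 the characterisation. Section 7 discusses related work. The supporting propositions are proved in the appendices.

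## 2 Preliminaries

**The Model:** Fix a finite set $\mathit{Act}$ of actions. A *system* is a state of a labelled transition system over $\mathit{Act}$, of any cardinality. It is *deterministic* if each reachable state has at most one transition per action. We use CCS notation, and write $\sim$ for bisimilarity. Systems have no silent transitions. A system with silent transitions is read through its weak transitions $\tau^*a$, as in [3].

The finite set $V_k$ of *$k$-views*, and the $k$-view of a system $p$, are given by
$$V_0=\{*\},\quad V_{k+1}=\mathcal P(\mathit{Act}\times V_k),\qquad v_0(p)=*,\quad v_{k+1}(p)=\{(a,v_k(p')):p\xrightarrow{a}p'\}.$$
We write $p\sim_k q$ if $v_k(p)=v_k(q)$. The $1$-view records exactly which actions are refused.

**The Logic:** The formulas of recHML are
$$\varphi::=\mathsf{tt}\mid\mathsf{ff}\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid[a]\varphi\mid\langle a\rangle\varphi\mid\min X.\varphi\mid\max X.\varphi\mid X,$$
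with the usual semantics. Closed formulas are negated by duality. Modalities may carry sets of labels, and $-$ denotes all labels. When measuring size, we allow shared subformulas and simultaneous fixpoints. HML is the fragment without recursion. Each view $t$ is defined by an HML formula $\theta_t$, and the $k$-view determines the truth of all HML formulas of modal depth at most $k$.

The logic has the finite model property [16], and satisfiability is EXPTIME-complete [7]. A *parity condition* requires the largest priority occurring infinitely often to be even. In games, a player who cannot move loses. Parity games with finitely many priorities are positionally determined on arbitrary graphs, and their winning regions are given by the standard nested fixpoint formula [6, 26].

An *automaton* over labels $\Gamma$ has a finite set $S$ of states with priorities, an initial state $s_0$, and sets $\Delta(s)\subseteq\mathcal P(\Gamma\times S)$. An *accepting run* is a tree-shaped system whose states are marked by elements of $S$, such that:

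- the root is marked $s_0$;
- at each state marked $s$, the set of pairs (transition label, mark of target) belongs to $\Delta(s)$;
- every infinite branch satisfies the parity condition.

**Fact 1** ([12]; see [13, Section 2.2] for the bounds). *From a formula one can compute, in doubly exponential time, an automaton with exponentially many states such that the models of the formula are the systems bisimilar to an accepting run. If this equivalence is needed only for deterministic systems, one can arrange that each member of each $\Delta(s)$ has at most one pair per label.*

Results stated for Kripke structures are used through the usual encoding that moves the label of a transition to its target.

**Example 2.** For a server with actions $\mathit{req},\mathit{ans},\mathit{cls}$, consider
$$\begin{aligned}
\varphi_0&=[\mathit{req}]\mathsf{ff}\vee[\mathit{ans}]\mathsf{ff},\\
\varphi_1&=\max X.([\mathit{req}]\langle\mathit{ans}\rangle\mathsf{tt}\wedge[-]X),\\
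\varphi_2&=[\mathit{req}]\max X.(\langle\mathit{ans}\rangle\mathsf{tt}\wedge[\mathit{ans}]X).
\end{aligned}$$
The first is the negative example of [2]. The second says that each request can be answered. The third says that an initial request opens an unending stream of answers. ∎

## 3 An Operational Model with Look-Ahead

**Definition 3 (Monitor).** Let $D$ be a finite nonempty set of *decisions*. A *monitor* has a possibly infinite set of states, one of them initial. Each state $m$ has a look-ahead $\mathrm{la}(m)\in\mathbb N$. For each $t\in V_{\mathrm{la}(m)}$ and $a\in\mathit{Act}$, it prescribes a decision and a next state, written $m(t,a)=(d,m')$. The *decorated system* $m\ltimes p$ has labels in $\mathit{Act}\times D$ and is defined by
$$\frac{p\xrightarrow{a}p'\qquad m(v_{\mathrm{la}(m)}(p),a)=(d,m')}{m\ltimes p\xrightarrow{(a,d)}m'\ltimes p'}.$$
We identify a monitor with its initial state. It is *finite* if it has finitely many states. ∎

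A finite monitor is thus a deterministic transducer whose transitions are guarded by HML formulas. In any monitor, each state has finitely many successors. We can therefore define $f_m(n)$ as the largest look-ahead of a state reachable from $m$ in at most $n$ steps.

For enforcement, decisions are edits. A *repertoire* gives each action $a$ a finite set $\mathrm{Rep}(a)\subseteq\mathit{Act}^*\cup\{\mathsf{stop}\}$ containing $a$, and $D$ is the union of these sets. A monitor *obeys* the repertoire if its decisions on $a$ lie in $\mathrm{Rep}(a)$.

The *monitored system* $m[p]$ is obtained from $m\ltimes p$ as follows. A transition labelled $(a,\varepsilon)$ becomes silent, one labelled $(a,\mathsf{stop})$ is deleted, and one labelled $(a,u)$ for a nonempty word $u$ becomes a path labelled $u$. This covers suppression, disabling, replacement, and insertion around an action. Taking $\mathrm{Rep}(a)=\{a\}$ makes $a$ uncontrollable.

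**Example 4.** Let $m_0$ test whether the initial state offers both $\mathit{req}$ and $\mathit{ans}$. If so, it suppresses every action from then on; otherwise it passes every action. It needs only refusals.

Let $m_1$ have one state, with look-ahead two. It suppresses $\mathit{req}$ in system states satisfying $\langle\mathit{req}\rangle[\mathit{ans}]\mathsf{ff}$, and passes everything else. ∎

## 4 Enforceability

We allow an assumption $\psi$, which may record what static verification has established about the system.

**Definition 5 (Enforcement).** A monitor $m$ obeying a repertoire *enforces $\varphi$ under $\psi$* if, for all $p\models\psi$:

- (soundness) $m[p]\models\varphi$;
- (transparency) if $p\models\varphi$, then every reachable transition of $m\ltimes p$ has a label of the form $(a,a)$.

The default assumption is $\mathsf{tt}$. ∎

For the suppression repertoire $\mathrm{Rep}(a)=\{a,\varepsilon\}$, transparency is equivalent to the requirement $m[p]\sim p$ of [2]. Indeed, any suppression creates a silent transition that $p$ cannot match.

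**Example 6.** The monitors $m_0$ and $m_1$ enforce $\varphi_0$ and $\varphi_1$, respectively. No suppression monitor enforces $\varphi_2$. It would have to pass the request of $\mathit{req}.\mathit{ans}^\omega$, and hence that of $\mathit{req}.\mathit{ans}^n.\mathsf{nil}$ for large $n$. No later suppression can prevent the violation. ∎

Enforcement is an instance of a more general problem.

**Definition 7 (Realisability).** A *specification* is a closed recHML formula $\chi$ over $\mathit{Act}\times D$. A monitor $m$ *realises* $\chi$ if $m\ltimes p\models\chi$ for every system $p$. In the *deterministic version*, $p$ ranges over deterministic systems only. ∎

**Proposition 8.** *From $\varphi$, $\psi$ and a repertoire, one can compute a specification of polynomial size whose realisers are, up to unused monitor entries, the monitors that obey the repertoire and enforce $\varphi$ under $\psi$.*

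*Proof.* Obtain $\varphi^{\rm in}$ by replacing each action $a$ in $\varphi$ by $\{a\}\times D$. Then $m\ltimes p\models\varphi^{\rm in}$ iff $p\models\varphi$.

For each suffix $u$ of a word in the repertoire, define a translation $\xi_u$ saying that $\xi$ holds in the monitored system when $u$ remains to be emitted. Let $(\langle b\rangle\xi)_{cu}$ be $\xi_u$ if $c=b$, and $\mathsf{ff}$ otherwise. Let
$$(\langle b\rangle\xi)_\varepsilon=\min Y.\Big(\bigvee_{a,\ bu\in\mathrm{Rep}(a)}\langle(a,bu)\rangle\xi_u\ \vee\bigvee_{a:\ \varepsilon\in\mathrm{Rep}(a)}\langle(a,\varepsilon)\rangle Y\Big).$$
Boxes are translated dually and Boolean connectives componentwise. A fixpoint in $X$ becomes a simultaneous fixpoint in the variables $X_u$.

Let $\mathit{legal}$ say that all reachable labels $(a,d)$ have $d\in\mathrm{Rep}(a)$, and let $\mathit{quiet}$ say that they all have $d=a$. The required specification is
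$$\mathit{legal}\wedge\big(\neg\psi^{\rm in}\vee(\varphi_\varepsilon\wedge(\neg\varphi^{\rm in}\vee\mathit{quiet}))\big).\qquad∎$$

## 5 Synthesising Monitors with Look-Ahead

This is the main result. The input consists of $\mathit{Act}$, $D$ and $\chi$.

**Theorem 9 (Synthesis).** *Realisability is decidable in quadruply exponential time. For every realisable specification, one can construct a finite monitor that realises it with at most quadruply exponential look-ahead. In the deterministic version, both bounds are triply exponential.*

Proposition 8 then gives the following.

**Corollary 10 (Enforceability).** *Given recHML formulas $\varphi,\psi$ and a repertoire, it is decidable whether some monitor enforces $\varphi$ under $\psi$. If one does, a finite one can be constructed.*

The proof of Theorem 9 has two stages. The first turns the specification into a game, for any way of revealing the system to the monitor. The second solves this game when the system is revealed in blocks.

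### From specifications to games

**Definition 11 (Arena).** An *arena* has a set of nodes, some of them initial. Each node $t$ has a finite set $E(t)$ of edges. Each edge $e$ has an action $a_e$ and a nonempty set of target nodes. A *history* is a finite path $t_0e_1t_1\cdots e_nt_n$ from an initial node.

An *instance* is a tree-shaped system whose states carry histories, with a history of length zero at the root. If a state carries a history $h$ ending in $t$, each of its transitions *uses* some $e\in E(t)$: it has label $a_e$ and leads to a state carrying a history $het'$. Every $e\in E(t)$ must be used at least once.

A *policy* $\sigma$ assigns a function $\sigma(h):\mathit{Act}\to D$ to each history, and thereby decorates every instance. It is *correct* if all decorated instances satisfy $\chi$. ∎

A node represents what the monitor knows. The targets of an edge represent what it may learn next.

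Let $Q$ be a finite set with an element $q_0$ and priorities $\Omega:Q\to C=\{0,\dots,\kappa\}$. Let $F$ map finite families $(a_i,X_i)_{i\in I}$, where $a_i\in\mathit{Act}$ and $X_i\subseteq Q$, to subsets of $Q$. These data define a game on any arena.

- Adam chooses an initial node $t_0$, and play starts at $(t_0,q_0)$.
- At $(t,q)$, Eve chooses sets $X_e$ such that $q\in F((a_e,X_e)_{e\in E(t)})$.
- Adam chooses an edge $e$, a state $q'\in X_e$ and a target $t'$ of $e$. Play continues at $(t',q')$.

Eve wins an infinite play if its states satisfy the parity condition.

**Proposition 12 (Game Reduction).** *From $\chi$ one can compute $(Q,q_0,\Omega,F)$, with $|Q|$ doubly exponential and $|C|$ exponential, such that the following hold.*

1. *An arena has a correct policy iff Eve wins its game. If the arena is finite, the policy can be computed by a finite automaton reading the history.*
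2. *If $\pi:I'\to I$ is onto, and $a'_j=a_{\pi(j)}$ and $X'_j\supseteq X_{\pi(j)}$ for all $j\in I'$, then*
$$F((a'_j,X'_j)_{j\in I'})\supseteq F((a_i,X_i)_{i\in I}).\tag{Mon}$$
3. *On a family of $n$ entries, $F$ can be evaluated in time $2^{(n+1)2^{\rm poly}}$, with a polynomial in the input size.*

The operator $F$ acts on families because multiplicities matter. A monitor can treat two successors differently once its tests tell them apart.

### Revealing a system in blocks

For a set $Y$, let $\mathrm{Tr}(Y)$ be the least set that contains the elements of $Y$, as atomic *leaves*, and all finite subsets of $\mathit{Act}\times\mathrm{Tr}(Y)$. The empty set represents deadlock and does not count as a leaf.

A *block* is an element of $\mathrm{Tr}(\{*\})$. Its *depth* is the least distance from its root to a leaf, or $\infty$ if it has no leaf. Its *height* is the length of its longest branch. Let $\mathcal B_j$ be the set of blocks of depth at least $j$, so that $V_j\subseteq\mathcal B_j$. The *erasure* of $T\in\mathrm{Tr}(Y)$ is the block obtained by replacing every leaf by $*$. Erasure may identify siblings.

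**Definition 13 (Scheme).** A *scheme* consists of a set $Y$, a nonempty set $N_0\subseteq Y$, and, for each $y\in Y$, a block $B(y)\in\mathcal B_1$ and a nonempty set $N(y)\subseteq Y$. A *refinement* of $y$ is a tree in $\mathrm{Tr}(N(y))$ with erasure $B(y)$.

The nodes of the associated arena are the elements of $\mathrm{Tr}(Y)$ other than leaves. The edges of a node are its elements $(a,T')$. If $T'$ is a leaf $y$, the targets of this edge are the refinements of $y$; otherwise its only target is $T'$. The initial nodes are the refinements of the members of $N_0$. ∎

While Eve plays through one block, she therefore knows the next block at every exit.

To record the largest priority seen within a block, let $P=\mathcal P(Q\times C)$. Define $F^+$ on families with entries in $\mathit{Act}\times P$ by
$$(q,c)\in F^+((a_i,x_i)_i)\iff q\in F\big((a_i,\{q':(q',\max(c,\Omega(q)))\in x_i\})_i\big).$$
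It also satisfies (Mon).

Write ${\uparrow}$ for upward closure under inclusion. Let $\mathbb U$ be the lattice of nonempty upward closed subsets of $P$, ordered by inclusion. An element of $\mathbb U$ describes the continuations from which Adam may choose. For $U_i\in\mathbb U$, put
$$H((a_i,U_i)_{i\in I})={\uparrow}\big\{F^+((a_i,x)_{i\in I,\,x\in A_i}):\emptyset\ne A_i\subseteq U_i\text{ for all }i\big\}.$$

**Definition 14 (Type).** For $U\in\mathbb U$ and a block $B$, define
$$\begin{gathered}
\mathrm{Val}_U(*)=U,\qquad \mathrm{Val}_U(B)=H((a,\mathrm{Val}_U(B'))_{(a,B')\in B})\quad(B\neq *),\\
G_U(B)=\{q:(q,0)\in x\text{ for all }x\in\mathrm{Val}_U(B)\}.
\end{gathered}$$
The *type* of $B$ is the function $U\mapsto G_U(B)$. For a nonempty set $\mathcal B$ of blocks, define $J_{\mathcal B}:\mathbb U^C\to\mathbb U$ by
$$J_{\mathcal B}(U_0,\dots,U_\kappa)={\uparrow}\big\{\{(q,c):q\in G_{U_c}(B)\}:B\in\mathcal B\big\}.\qquad∎$$

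There are finitely many types. Enlarging $U$ enlarges $\mathrm{Val}_U(B)$ and shrinks $G_U(B)$. Hence $J_{\mathcal B}$ is monotone in each argument, as well as in $\mathcal B$. Let
$$\mathrm{Fix}(J)=\cdots\mu U_2.\nu U_1.\mu U_0.\,J(U_0,\dots,U_\kappa),$$
with least fixpoints at even indices and $U_\kappa$ outermost. Call $\mathcal B$ *winning* if every member of $\mathrm{Fix}(J_{\mathcal B})$ contains $(q_0,0)$. By monotonicity, every nonempty subset of a winning set is winning.

A scheme has *kind* $\mathcal B$ if, for $N=N_0$ and for every $N=N(y)$, the blocks $B(y')$ with $y'\in N$ have the same set of types as the blocks in $\mathcal B$.

**Proposition 15 (Transfer).** *Eve wins the game of a scheme of kind $\mathcal B$ iff $\mathcal B$ is winning.*

**Proposition 16 (Stabilisation).** *Let $K=|\mathbb U|^{|C|}$. Then $J_{\mathcal B_j}=J_{\mathcal B_K}$ for all $j\ge K$. Whether $\mathcal B_K$ is winning can be decided in quadruply exponential time.*

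*Proof of Theorem 9.* We show that $\chi$ is realisable iff $\mathcal B_K$ is winning.

Suppose that $m$ realises $\chi$. The set of types of $\mathcal B_j$ decreases with $j$, so it is constant from some $k\ge K$ onwards. Define a scheme by
$$Y=\{(n,B):n\in\mathbb N,\ B\in\mathcal B_{\max(k,f_m(n))}\}.$$
The block of $(n,B)$ is $B$. The set $N_0$ consists of the pairs with first component $0$, and $N(n,B)$ of those with first component $n+\mathrm{height}(B)$. This scheme has kind $\mathcal B_k$.

We claim that a history of length $i$ determines the $f_m(i)$-view of any instance state that carries it. Say that every system *fits* $*$. A system fits any other block if its transitions and the edges of the block can be matched in both directions, with equal actions and fitting targets. All systems that fit a given block in $\mathcal B_j$ have the same $j$-view.

By induction on $T$, a state whose history ends in $T$ fits the erasure of $T$. In particular, a state at a refinement of $y$ fits $B(y)$. By a second induction, a state at $T$ fits the block obtained from $T$ by replacing each leaf $y$ by $B(y)$.

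A refinement of $(n,B)$ is entered after at most $n$ steps. While play is inside it, the history therefore has length $i\le n+\mathrm{height}(B)$. All the substituted blocks then have depth at least $f_m(i)$, which proves the claim.

Running $m$ on these views defines a policy that decorates each instance exactly as $m$ does. This policy is correct. By Propositions 12 and 15, $\mathcal B_k$ is winning, and by Proposition 16 so is $\mathcal B_K$.

Conversely, suppose that $\mathcal B_K$ is winning. Then so is $V_K$. Take the scheme with $Y=N_0=N(y)=V_K$ and $B(y)=y$. Its refinements are the $2K$-views, read as trees with leaves at distance $K$. The reachable part of its arena is finite. By Propositions 15 and 12, it has a correct policy computed by a finite automaton, which we obtain by solving a finite parity game.

The unfolding of any system is an instance of this arena: to a state at distance $i$, assign the node given by its $(2K-(i\bmod K))$-view. A monitor with look-ahead $2K$ can follow the resulting history by storing $i\bmod K$, the previous node and action, and the state of the policy automaton. This finite monitor realises $\chi$.

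Finally, $|P|$ is triply exponential, so $K$ is quadruply exponential. Appendix A.4 treats the deterministic version. ∎

The bounds for deterministic systems are optimal. This follows from the known bounds for words.

**Proposition 17 (Lower Bounds).** *Both versions of realisability are 3EXPTIME-hard. In both, there are realisable specifications of size polynomial in $n$ that need look-ahead triply exponential in $n$.*

## 6 Enforcement with Recovery

Example 6 shows that a monitor may notice a violation which its repertoire cannot repair. We now remove this obstacle and determine what look-ahead alone permits.

**Definition 18 (Detection and Recovery).** A *detector* is a monitor with a set of *alarms* $(m,t)$, where $t\in V_{\mathrm{la}(m)}$. Its decisions are ignored. It *rejects* $p$ if some run reaches a monitor state and a system view that form an alarm. It *detects* $\varphi$ if it rejects exactly the systems that violate $\varphi$.

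A *recovery monitor* is a detector with a finite-state substitute system for each alarm. The monitored system behaves as $p$, except that any state at which an alarm occurs is replaced by the substitute. The monitor *enforces* $\varphi$ if it rejects no model of $\varphi$ and every monitored system satisfies $\varphi$. ∎

Any sound enforcer that never intervenes on correct systems yields a detector: raise an alarm at the first intervention. Detection therefore limits all such enforcers, however they repair.

Let sHML[HML] be the fragment
$$\varphi::=\mathsf{tt}\mid\mathsf{ff}\mid\varphi\wedge\varphi\mid[a]\varphi\mid\theta\vee\varphi\mid\max X.\varphi\mid X\qquad(\theta\in\mathrm{HML}).$$
It expresses all three formulas of Example 2. We characterise it by two semantic conditions.

A formula is *limit-closed* if it holds in every finite-state system that, for each $n$, has the same $n$-view as some model.

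A *$k$-mix* is a triple $(p,q,r)$ such that $p\sim_kq\sim_kr$, and $r\xrightarrow{a}r'$ implies $p\xrightarrow{a}r'$ or $q\xrightarrow{a}r'$. *Contexts* are given by $\mathcal C::=[\cdot]\mid a.\mathcal C\mid\mathcal C+w$, where $w$ is a system. A formula is *$k$-stable* if, for every context $\mathcal C$ and $k$-mix $(p,q,r)$, it holds in $\mathcal C[r]$ whenever it holds in $\mathcal C[p]$ and $\mathcal C[q]$.

For instance, "no request ever occurs, or no answer ever occurs" is not $k$-stable for any $k$. Take $p=\mathit{cls}^k.\mathit{req}.\mathsf{nil}$, $q=\mathit{cls}^k.\mathit{ans}.\mathsf{nil}$ and $r=p+q$.

**Theorem 19 (Characterisation).** *From a satisfiable formula $\varphi$ one can compute $\ell\ge1$, at most exponential in the input size, such that the following are equivalent.*

1. *Some detector detects $\varphi$.*
2. *$\varphi$ is limit-closed and $\ell$-stable.*
3. *$\varphi$ is equivalent to a formula of* sHML[HML].
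4. *A finite recovery monitor with look-ahead $\ell$ enforces $\varphi$.*

*Deciding these conditions is EXPTIME-complete.*

The proof rests on two propositions.

**Proposition 20.** *One can compute an at most exponential $\ell\geq1$ such that $\ell$-stability of $\varphi$ is decidable in exponential time. If $\ell$-stability fails in a context $\mathcal C$, then $k$-stability fails in the same context for every $k$.*

**Proposition 21.** *If a satisfiable formula is limit-closed and $\ell$-stable, where $\ell\ge1$, then it satisfies conditions 3 and 4.*

*Proof of Theorem 19.* Assume 1, with detector $m$. An alarm after $n$ steps depends only on the $(n+f_m(n))$-view of the initial system state. Hence $\varphi$ is limit-closed.

Suppose that $\ell$-stability fails in a context $\mathcal C$ whose hole is at distance $n$. By Proposition 20, some $k$-mix $(p,q,r)$ with $k\ge f_m(n)$ witnesses failure in $\mathcal C$. The states on the way to the hole, including the last, have the same $k$-views in $\mathcal C[p]$, $\mathcal C[q]$ and $\mathcal C[r]$. A path of $\mathcal C[r]$ that leaves these states takes a transition also present in $\mathcal C[p]$ or $\mathcal C[q]$, with the same target. So every run of $m$ on $\mathcal C[r]$ also occurs on a model. Thus $m$ fails to reject $\mathcal C[r]$, a contradiction. This proves 2.

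Proposition 21 derives 3 and 4 from 2. Condition 4 implies 1, since a violating system that is not rejected is left unchanged.

Assume 3. Violation of an sHML[HML] formula is the least relation closed under these rules:

- every system violates $\mathsf{ff}$;
- a conjunction is violated if a conjunct is;
- $[a]\xi$ is violated if some $a$-successor violates $\xi$;
- $\theta\vee\xi$ is violated if $\theta$ is false and $\xi$ is violated;
- a fixpoint is violated if its unfolding is.

A derivation follows a single finite path and tests only the HML formulas that occur in the formula. A detector can store its observations and raise an alarm once they support a derivation. This proves 1.

For the upper bound, note that formulas without $\min$ are limit-closed. Indeed, suppose that a system with $n$ states violates such a formula. Replacing all fixpoints by their $n$-th approximants gives an HML consequence of the formula which that system still violates. The four conditions therefore hold iff $\varphi$ is $\ell$-stable and equivalent to a formula without $\min$. The latter property is decidable in exponential time [18].

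For hardness, take a formula $\psi$ and fresh actions $c,d,e$. Consider the satisfiable formula
$$[c]\neg\psi\vee\min X.(\langle d\rangle\mathsf{tt}\vee\langle e\rangle X).$$
If $\psi$ is unsatisfiable, it is equivalent to $\mathsf{tt}$. If $\psi$ has a finite-state model $w$, it fails in $c.w+e^\omega$ and holds in every $c.w+e^n.d.\mathsf{nil}$, so it is not limit-closed. ∎

## 7 Conclusion

For deterministic monitors with finite look-ahead, enforceability is decidable throughout recHML, and finite monitors suffice. When recovery is allowed, the enforceable properties have an exact syntactic description and a singly exponential test.

**Related Work.** Schneider [25] and Ligatti et al. [19] study the enforcement of trace properties. The branching-time problem comes from [2]. Its first-order and bidirectional developments [3, 4] also synthesise monitors for sHML. The use of a known correct system in enforcement goes back to Martinelli and Matteucci [21].

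Aceto, Achilleos, Francalanza and Ingólfsdóttir [1] introduce monitors that test conditions such as refusals, and identify the monitorable fragment for a given set of conditions. The link between detection and sHML[HML] at a fixed depth follows their pattern. Theorem 19 adds the collapse of unbounded depth, the semantic criterion, its complexity, and enforcement. Its stabilisation argument is related to work on modal definability and separability [13, 23].

Without look-ahead, our realisability problem is a form of synthesis in reactive environments. This was solved for CTL and CTL* by Kupferman et al. [17], and for the μ-calculus by Finkbeiner and Schewe [8]. Proposition 12 adapts the classical Pathfinder and simulation constructions [9, 22] to arbitrary arenas. Chung, Lafortune and Lin [5] study supervisory control of trace languages with a limited look-ahead window.

On words, Hosch and Landweber [11] decide whether constant look-ahead suffices. Holtmann, Kaiser and Thomas [10] show that unbounded look-ahead adds nothing, and Klein and Zimmermann [14, 15] obtain tight bounds. The idea of staying one block ahead comes from this work. Propositions 15 and 16 are what make it work for branching systems. Löding and Winter [20] synthesise top-down transducers on finite trees, with decidability for path-preserving transducers and undecidability in general. Their transducers delay output while reading along a path, whereas our monitors inspect all branches of a possibly infinite system.

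**Future Work.** For nondeterministic systems, realisability lies between 3EXPTIME and 4EXPTIME, and we leave the gap open. The special case of suppression without assumptions may be easier. Our bounds concern decision time and look-ahead; a monitor written as a table indexed by views may be much larger. We have not treated nondeterministic monitors, or the data-binding modalities of [2].

## References

1. L. Aceto, A. Achilleos, A. Francalanza, A. Ingólfsdóttir. A framework for parameterized monitorability. FoSSaCS, 2018.
2. L. Aceto, I. Cassar, A. Francalanza, A. Ingólfsdóttir. On runtime enforcement via suppressions. CONCUR, 2018.
3. L. Aceto, I. Cassar, A. Francalanza, A. Ingólfsdóttir. Bidirectional runtime enforcement of first-order branching-time properties. *LMCS* 19(1), 2023.
4. L. Aceto, I. Cassar, A. Francalanza, A. Ingólfsdóttir. On first-order runtime enforcement of branching-time properties. *Acta Informatica* 60, 2023.
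5. S.-L. Chung, S. Lafortune, F. Lin. Limited lookahead policies in supervisory control of discrete event systems. *IEEE Trans. Automatic Control* 37, 1992.
6. E. A. Emerson, C. S. Jutla. Tree automata, mu-calculus and determinacy. FOCS, 1991.
7. E. A. Emerson, C. S. Jutla. The complexity of tree automata and logics of programs. *SIAM J. Computing* 29, 1999.
8. B. Finkbeiner, S. Schewe. Semi-automatic distributed synthesis. ATVA, 2005.
9. Y. Gurevich, L. Harrington. Trees, automata, and games. STOC, 1982.
10. M. Holtmann, Ł. Kaiser, W. Thomas. Degrees of lookahead in regular infinite games. *LMCS* 8(3), 2012.
11. F. A. Hosch, L. H. Landweber. Finite delay solutions for sequential conditions. ICALP, 1972.
12. D. Janin, I. Walukiewicz. Automata for the modal μ-calculus and related results. MFCS, 1995.
13. J. C. Jung, J. Kołodziejski. The complexity of defining and separating fixpoint formulae in modal logic. *LMCS* 22(3), 2026.
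14. F. Klein, M. Zimmermann. How much lookahead is needed to win infinite games? *LMCS* 12(3), 2016.
15. F. Klein, M. Zimmermann. Prompt delay. FSTTCS, 2016.
16. D. Kozen. A finite model theorem for the propositional μ-calculus. *Studia Logica* 47, 1988.
17. O. Kupferman, P. Madhusudan, P. S. Thiagarajan, M. Y. Vardi. Open systems in reactive environments: control and synthesis. CONCUR, 2000.
18. R. Küsters, T. Wilke. Deciding the first level of the μ-calculus alternation hierarchy. FSTTCS, 2002.
19. J. Ligatti, L. Bauer, D. Walker. Edit automata: enforcement mechanisms for run-time security policies. *Int. J. Information Security* 4, 2005.
20. C. Löding, S. Winter. Uniformization problems for tree-automatic relations and top-down tree transducers. MFCS, 2016.
21. F. Martinelli, I. Matteucci. Through modeling to synthesis of security automata. *ENTCS* 179, 2007.
22. D. E. Muller, P. E. Schupp. Simulating alternating tree automata by nondeterministic automata. *TCS* 141, 1995.
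23. M. Otto. Eliminating recursion in the μ-calculus. STACS, 1999.
24. N. Piterman. From nondeterministic Büchi and Streett automata to deterministic parity automata. *LMCS* 3(3), 2007.
25. F. B. Schneider. Enforceable security policies. *ACM TISSEC* 3, 2000.
26. I. Walukiewicz. Monadic second-order logic on tree-like structures. *TCS* 275, 2002.

## A Proving the Synthesis Theorem

### A.1 Proving Game Reduction (Proposition 12)

Take the automaton of Fact 1 for $\neg\chi$. Let $\gamma:\mathit{Act}\to D$, and let $(a_i)_{i\in I}$ be a finite family of actions. A *$\gamma$-cover for $s$* is a set $Z\subseteq I\times S$ in which every $i\in I$ occurs, such that
$$\{((a_i,\gamma(a_i)),s'):(i,s')\in Z\}\in\Delta(s).$$

**Refuting a policy.** For a policy $\sigma$, consider the following parity game. Builder chooses an initial node, and play starts there with state $s_0$. At $(h,s)$, where $h$ ends in $t$, Builder chooses a $\sigma(h)$-cover $Z\subseteq E(t)\times S$ for $s$. Pathfinder chooses $(e,s')\in Z$. Builder then chooses a target $t'$ of $e$, and play continues at $(het',s')$. Builder wins an infinite play if its states satisfy the parity condition.

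Builder wins iff $\sigma$ is incorrect. In one direction, the tree of plays of a winning strategy is an instance, because each edge occurs in each cover. Decorated by $\sigma$, this tree is an accepting run, so it violates $\chi$.

In the other direction, let a decorated instance be bisimilar to an accepting run. Builder maintains a bisimilar pair of states, one from each. He plays all $(e,s')$ such that some transition using $e$ and some equally labelled transition of the run have bisimilar targets, the latter marked $s'$. The two transfer conditions of bisimilarity make this a cover. After Pathfinder's choice, he moves to a witnessing pair. The play follows a branch of the accepting run, so he wins.

**Defining the operator.** A *thread* of a word $R_1R_2\cdots$ over $\mathcal P(S\times S)$ is a sequence $s_0s_1\cdots$ from the initial state with $(s_{i-1},s_i)\in R_i$ for all $i$. Determinisation [24] gives a deterministic parity automaton $(Q,q_0,\delta,\Omega)$ that accepts an infinite word iff none of its threads satisfies the parity condition. It has $2^{\mathrm{poly}(|S|)}$ states and $\mathrm{poly}(|S|)$ priorities. After a product with the subset automaton, its state $q$ also records the set $\mathrm{end}(q)$ of last states of the threads of the word read so far.

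Put $q\in F((a_i,X_i)_{i\in I})$ iff there are $\gamma$ and relations $R_i\subseteq S\times S$ such that:

(a) $\delta(q,R_i)\in X_i$ for all $i$;

(b) for all $s\in\mathrm{end}(q)$, every $\gamma$-cover for $s$ contains some $(i,s')$ with $(s,s')\in R_i$.

Exhaustive search gives the time bound. For (Mon), keep $\gamma$ and put $R'_j=R_{\pi(j)}$. The image under $\pi$ of a cover over $I'$ is a cover over $I$, so (b) is preserved.

**From a policy to a strategy.** If $\sigma$ is correct, Pathfinder has a positional winning strategy. Let $R_{h,e}$ consist of the pairs $(s,s')$ such that this strategy answers some cover at $(h,s)$ by $(e,s')$. At history $h$ and state $q$, let Eve play $X_e=\{\delta(q,R_{h,e})\}$.

By positionality, every thread of these relations along a history comes from a play consistent with Pathfinder's strategy. For $s\in\mathrm{end}(q)$, Pathfinder therefore has an answer to every cover at $(h,s)$. So (b) holds with $\gamma=\sigma(h)$, and Eve's move is legal. For the same reason, no infinite thread satisfies the parity condition. Hence Eve wins.

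**From a strategy to a policy.** Fix a positional winning strategy of Eve, and witnesses $\gamma,(R_e)_e$ for each of its moves. Attach $q_0$ to each history of length zero. If $h$ ends in $t$ and has state $q$, use the witnesses at $(t,q)$ to set $\sigma(h)=\gamma$, and attach $\delta(q,R_e)$ to each $het'$.

By (a), these states describe plays consistent with Eve's strategy. Pathfinder can answer every cover using (b). The states of the resulting play form a thread of a word which, if infinite, is accepted by the deterministic automaton. So Pathfinder wins, and $\sigma$ is correct. The policy needs only $(t,q)$ as memory. ∎

### A.2 Proving Transfer (Proposition 15)

For $X:Y\to P$, define $\mathrm{val}_X$ on $\mathrm{Tr}(Y)$ by
$$\mathrm{val}_X(y)=X(y),\qquad\mathrm{val}_X(T)=F^+((a,\mathrm{val}_X(T'))_{(a,T')\in T}).$$

**Lemma 22.** *Let $N\subseteq Y$ be nonempty, and let $U={\uparrow}\{X(y):y\in N\}$. For every block $B$,*
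$$\mathrm{Val}_U(B)={\uparrow}\{\mathrm{val}_X(T):T\in\mathrm{Tr}(N)\text{ has erasure }B\}.$$

*Proof.* We use induction on $B$. The case $B=*$ is immediate. Otherwise, let the edges of $B$ be $(a_i,B_i)_{i\in I}$.

Given $T$ with erasure $B$, let $A_i$ be the set of values of the children of $T$ whose edges erase to edge $i$. This set is nonempty and, by induction, contained in $\mathrm{Val}_U(B_i)$. The edges of $T$ map onto the pairs $(i,x)$ with $x\in A_i$. By (Mon), $\mathrm{val}_X(T)\supseteq F^+((a_i,x)_{i,x})$. So $\mathrm{val}_X(T)\in\mathrm{Val}_U(B)$.

Conversely, take nonempty sets $A_i\subseteq\mathrm{Val}_U(B_i)$. For each $x\in A_i$, choose by induction a tree $T_{i,x}$ with erasure $B_i$ and value contained in $x$. The set $T$ of all pairs $(a_i,T_{i,x})$ has erasure $B$, and the pairs $(i,x)$ map onto its edges. By (Mon), $F^+((a_i,x)_{i,x})\supseteq\mathrm{val}_X(T)$. ∎

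*Proof of Proposition 15.* Divide a play into *rounds*, each consisting of the passage through one refinement. Rounds are finite and nonempty.

Induction on $T$ gives the meaning of $(q,c)\in\mathrm{val}_X(T)$. It holds iff, from $(T,q)$, Eve can force Adam to get stuck or the round to end at a leaf $y$ and a state $q'$ with $(q',c')\in X(y)$. Here $c'$ is the maximum of $c$ and the priorities visited before that leaf.

Let $L$ be the lattice of functions $Y\to\mathcal P(Q)$. For $\vec X=(X_0,\dots,X_\kappa)\in L^C$, put
$$\begin{aligned}
\widehat X(y)&=\{(q,c):q\in X_c(y)\},\\
\mathrm{Pre}(\vec X)(y)&=\{q:(q,0)\in\mathrm{val}_{\widehat X}(T)\text{ for every refinement }T\text{ of }y\}.
\end{aligned}$$
Let $W(y)$ be the set of states from which Eve wins at every refinement of $y$. Replacing each round by its largest priority preserves the parity condition. The fixpoint formula for parity games therefore gives
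$$W=\cdots\nu X_2.\mu X_1.\nu X_0.\,\mathrm{Pre}(\vec X).\tag{1}$$

Let $L'\subseteq L$ consist of the functions that depend only on the type of $B(y)$. It is a complete sublattice. Define $g:\mathbb U\to L'$ and $h:(L')^C\to\mathbb U$ by
$$g(U)(y)=G_U(B(y)),\qquad h(\vec X)={\uparrow}\{\widehat X(y):y\in N_0\}.$$
Both maps reverse order. Since the scheme has kind $\mathcal B$, replacing $N_0$ by any $N(y)$ does not change $h$. Lemma 22 and Definition 14 now give
$$\mathrm{Pre}(\vec X)=g(h(\vec X))\quad\text{on }(L')^C,\qquad J_{\mathcal B}(U_0,\dots,U_\kappa)=h(g(U_0),\dots,g(U_\kappa)).$$
In particular, $\mathrm{Pre}$ preserves $L'$. All approximants in (1) thus lie in $L'$, and (1) can be evaluated there.

For any order-reversing map $h':L'\to\mathbb U$, the maps $g$ and $h'$ are mutually inverse, order-reversing bijections between the fixpoints of $h'\circ g$ and those of $g\circ h'$. Consequently,
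$$\nu X.g(h'(X))=g(\mu U.h'(g(U))),$$
and likewise with $\mu$ and $\nu$ exchanged. Applying these identities to (1), from the innermost fixpoint outwards, yields $W=g(U^*)$ with $U^*=\mathrm{Fix}(J_{\mathcal B})$.

Eve wins iff $q_0\in W(y)$ for all $y\in N_0$. This says that $(q_0,0)$ belongs to every member of
$$h(W,\dots,W)=J_{\mathcal B}(U^*,\dots,U^*)=U^*.\qquad∎$$

### A.3 Proving Stabilisation (Proposition 16)

Suppose that $\pi:I'\to I$ is onto, with $a'_j=a_{\pi(j)}$ and $U'_j\subseteq U_{\pi(j)}$. Then
$$H((a'_j,U'_j)_{j\in I'})\subseteq H((a_i,U_i)_{i\in I}).\tag{2}$$
Indeed, given nonempty sets $A'_j\subseteq U'_j$, put $A_i=\bigcup_{\pi(j)=i}A'_j$ and apply (Mon) to the map $(j,x)\mapsto(\pi(j),x)$.

Fix $\vec U\in\mathbb U^C$, and write $z(B)=(\mathrm{Val}_{U_c}(B))_{c\in C}$. Order tuples componentwise, and let $\mathcal Z_j$ be the downward closure of $\{z(B):B\in\mathcal B_j\}$. Then
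$$J_{\mathcal B_j}(\vec U)={\uparrow}\big\{\{(q,c):(q,0)\in\textstyle\bigcap z_c\}:z\in\mathcal Z_j\big\},$$
because decreasing $z$ only enlarges the set that it contributes.

Apply $H$ componentwise, and let $\mathrm{step}(\mathcal Z)$ be the downward closure of $\{H(E):E\subseteq\mathit{Act}\times\mathcal Z\}$. We claim that
$$\mathcal Z_{j+1}=\mathrm{step}(\mathcal Z_j).$$

- A block $B\in\mathcal B_{j+1}$ maps onto $E=\{(a,z(B')):(a,B')\in B\}$. By (2), $z(B)\le H(E)$.
- Given $E\subseteq\mathit{Act}\times\mathcal Z_j$, choose for each $(a,z)\in E$ a block $B_z\in\mathcal B_j$ with $z\le z(B_z)$. Then $E$ maps onto $B=\{(a,B_z):(a,z)\in E\}\in\mathcal B_{j+1}$. By (2), $H(E)\le z(B)$.

The sets $\mathcal Z_j$ form a decreasing sequence of subsets of a set of size $K$, and each determines the next. So they are constant from $K$ onwards. This proves the first assertion.

By induction on blocks, $\mathcal Z_0$ is the least downward closed set that contains $\vec U$ and is closed under $\mathrm{step}$. Thus $J_{\mathcal B_K}(\vec U)$ can be computed with $O(K)$ applications of $\mathrm{step}$.

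To compute $\mathrm{step}$, it suffices to consider sets $E$ of size at most $|C||\mathit{Act}||P|^2$. To see this, suppose that $z\le H(E)$. For every $c$ and $x\in z_c$, fix a family, as in the definition of $H$, whose $F^+$-value is contained in $x$. For each entry of $\mathit{Act}\times P$ occurring in this family, retain one element of $E$ that contributes it. Let $E'$ be the set of all retained elements; it satisfies the size bound. Each fixed family maps onto its restriction to $E'$, preserving entries. By (Mon), the value of the restriction is still contained in $x$. Hence $z\le H(E')$.

These sets $E$ have triply exponential size. There are quadruply exponentially many of them, and quadruply exponentially many choices of the sets $A_i$ for each. Every resulting family has triply exponential size, so Proposition 12(3) evaluates it in quadruply exponential time. Finally, $\mathbb U$ has height at most $|P|$, so $\mathrm{Fix}(J_{\mathcal B_K})$ needs at most $(|P|+1)^{|C|}$ evaluations of $J_{\mathcal B_K}$. ∎

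### A.4 Deterministic Systems

Restrict all trees, blocks, views and instances to deterministic ones, and use the second part of Fact 1. Every cover then pairs each edge with exactly one state. Builder's strategies therefore produce deterministic instances, and the proof of Proposition 12 applies unchanged.

In the definition of $H$, take the sets $A_i$ to be singletons. Erasure no longer identifies siblings, so a refinement is simply a labelling of the leaf occurrences of a block. The proofs of Lemma 22 and Proposition 15, and the two directions in the proof of Theorem 9, apply unchanged. It remains to prove Proposition 16 with triply exponential bounds.

Fix $\vec U$. Given $B\in\mathcal B_j$, choose for each $(q,c)\in Q\times C$ a labelling of its leaf occurrences by elements of $U_c$. Evaluate each labelled tree using $F^+$, obtaining a tuple $z\in P^{Q\times C}$. Let $\mathcal Z'_j$ be the set of all tuples obtained in this way. Then
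$$J_{\mathcal B_j}(\vec U)={\uparrow}\big\{\{(q,c):(q,0)\in z_{q,c}\}:z\in\mathcal Z'_j\big\}.$$
Indeed, the set contributed by $z$ contains $\{(q,c):q\in G_{U_c}(B)\}$. Equality is attained by choosing, for each $(q,c)$, a labelling whose value omits $(q,0)$ whenever one exists.

The set $\mathcal Z'_{j+1}$ is obtained by applying $F^+$ componentwise to all partial functions from $\mathit{Act}$ to $\mathcal Z'_j$. The set $\mathcal Z'_0$ is the closure of $\prod_{(q,c)}U_c$ under this operation. The sequence decreases, so it is constant from $K=|P|^{|Q||C|}$ onwards, and this number is triply exponential. Each step considers at most $(K+1)^{|\mathit{Act}|}$ families, each with at most $|\mathit{Act}|$ entries. The whole computation takes triply exponential time. ∎

### A.5 Proving the Lower Bounds (Proposition 17)

In an LTL delay game, an output player must satisfy a formula $\zeta$ against every input word. Her $n$-th output may depend on an input prefix whose length is a function of $n$. Klein and Zimmermann [15] prove that deciding whether she wins for some such function is 3EXPTIME-hard. They also give formulas of polynomial size for which she wins but needs triply exponential look-ahead.

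Assume that $\zeta$ has $r$ input and $r$ output propositions. Let $\mathit{Act}=D=\{0,1\}$, and encode one letter by $r$ consecutive labels. Translate the negation normal form of $\neg\zeta$ into a formula $\xi$ as follows.

- "Next" becomes $[-]^r$.
- A literal about a $j$-th proposition becomes $[-]^{j-1}[L]\mathsf{ff}$, where $L$ is the set of labels that contradict it.
- "Until" and "release" become their usual least and greatest fixpoints.

By induction, if a system satisfies $\xi$, then all its infinite paths satisfy $\neg\zeta$. The converse holds for systems that consist of one infinite path. Put
$$\chi=\neg\xi\vee\min X.([-]\mathsf{ff}\vee\langle-\rangle X).$$

A monitor that realises $\chi$, restricted to single infinite paths, is a winning strategy in the delay game. Look-ahead bounded by $k$ gives a strategy that looks at most $k+1$ letters ahead.

Conversely, given a winning strategy, let a monitor maintain a finite word of predicted future actions. At each step it checks that this word is a trace of the current state. It extends the word to a nonempty trace long enough for the strategy, and makes the prescribed decision. If the system takes the predicted action, it deletes that action from the word. If a check, extension or prediction fails, it decides $0$ from then on.

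A system with a reachable deadlock satisfies the second disjunct of $\chi$. In any other system, repeatedly following the first transition of the predicted trace gives an infinite path on which no failure occurs. This path satisfies $\zeta$, so $\xi$ is false. The monitor therefore realises $\chi$ on all systems. Since single paths are deterministic, the reduction works for both versions. ∎

## B Proving the Characterisation

Let $\mathrm{Cl}$ be the Fischer–Ladner closure of $\{\varphi,\neg\varphi\}$. The *profile* of a system is
$$\mathrm{pr}(p)=\{(a,\xi)\in\mathit{Act}\times\mathrm{Cl}:p\models\langle a\rangle\xi\}.$$
It determines which formulas of $\mathrm{Cl}$ hold at $p$: stop the evaluation game at the first modality, whose truth is given by the profile. Consequently, $\mathrm{pr}(a.p)$ can be computed from $x=\mathrm{pr}(p)$, and we denote it by $a.x$. The profile of a sum is the union of the profiles.

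The set $\Pi$ of all profiles of systems has at most exponential size. It can be computed in exponential time by satisfiability tests.

### B.1 Proving Proposition 20

Let $\mathcal T_k$ be the set of triples of profiles of systems $p\sim_kq\sim_kr$. Then $\mathcal T_0=\Pi^3$. Moreover, $\mathcal T_{k+1}$ consists of the finite, possibly empty, componentwise unions of triples
$$(a.x,\ a.y,\ a.z)\qquad\text{with }(x,y,z)\in\mathcal T_k.$$
Such unions are realised by sums. Conversely, if $p\sim_{k+1}q\sim_{k+1}r$, each transition of any of the three belongs to a triple of equally labelled transitions with $\sim_k$-equivalent targets. The union over these triples gives the three profiles.

The sets $\mathcal T_k$ decrease, and each determines the next. They are therefore constant from $|\Pi|^3$ onwards. Put $\ell=|\Pi|^3+1$.

In a $(k+1)$-mix, the third transition of each such triple is also a transition of $p$ or of $q$. Hence the profiles of $(k+1)$-mixes are unions of triples
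$$(a.x\cup a.z,\ a.y,\ a.z)\quad\text{and}\quad(a.x,\ a.y\cup a.z,\ a.z),\qquad(x,y,z)\in\mathcal T_k.$$
Every such union is in turn realised by sums that form a $(k+1)$-mix. Thus $k$-mixes have the same triples of profiles for all $k\ge\ell$. The truth of $\varphi$ in $\mathcal C[p]$ depends only on $\mathcal C$ and $\mathrm{pr}(p)$, so a failure of $\ell$-stability persists in the same context for all $k\ge\ell$. For $k<\ell$, every $\ell$-mix is already a $k$-mix.

To decide $\ell$-stability, close the triples of $\ell$-mixes under prefixing all components by an action, and under adding a member of $\Pi$ to all components. Then look for a triple in which the first two profiles satisfy $\varphi$ and the third does not. All these closures take place inside $\Pi^3$, so the time is exponential. ∎

### B.2 Proving Proposition 21

The *observation* of a path $p_0\xrightarrow{a_1}\cdots\xrightarrow{a_n}p_n$ is $v_\ell(p_0)a_1\cdots a_nv_\ell(p_n)$. Let $L_o$ be the class of endpoints of the paths that start in a model of $\varphi$ and have observation $o$. Call $o$ *viable* if $L_o$ is nonempty.

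**Lemma 23.** *If $(p,q,r)$ is an $\ell$-mix and $p,q\in L_o$, then $r\in L_o$.*

*Proof.* For each viable $o$ ending in a view $t$, we construct a context $\mathcal C_o$ such that, for every system $w$ with view $t$,
$$w\in L_o\iff\mathcal C_o[w]\models\varphi.$$
The lemma then follows from $\ell$-stability.

For $o=t$, take the hole. For a viable $o'=o\,a\,t'$, choose $u\in L_o$ having an $a$-successor with view $t'$, and put $\mathcal C_{o'}=\mathcal C_o[a.[\cdot]+u]$. Let $w$ have view $t'$, so that $a.w+u$ has view $t$.

If $\mathcal C_{o'}[w]\models\varphi$, then $a.w+u\in L_o$ by induction, and so $w\in L_{o'}$. Conversely, if $w\in L_{o'}$, it is an $a$-successor of some $u'\in L_o$. Then $(u,u',a.w+u)$ is an $\ell$-mix, and stability in $\mathcal C_o$ gives $\mathcal C_{o'}[w]\models\varphi$. ∎

**Lemma 24.** *A finite-state system $p$ satisfies $\varphi$ if all its observations are viable.*

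*Proof.* We prove the following by induction on $n$: for each path from $p$, with observation $o$ and endpoint $p'$, some member of $L_o$ has the same $n$-view as $p'$. For $n\le\ell$, this is viability.

Suppose that it holds for some $n\ge\ell$. Let $p'\xrightarrow{a_i}p_i$ be the finitely many transitions of $p'$. Choose $q_i\sim_np_i$ in the class of the correspondingly extended observation. Each $q_i$ is an $a_i$-successor of some $u_i\in L_o$. By Lemma 23, $u=\sum_iu_i$ lies in $L_o$; if $p'$ has no transitions, take any $u\in L_o$ instead.

The system $r=\sum_ia_i.q_i$ satisfies $r\sim_{n+1}p'$. So $(u,u,r)$ is an $\ell$-mix, and $r\in L_o$. This completes the induction.

For the empty path, $L_o$ consists of models of $\varphi$. Limit-closure gives $p\models\varphi$. ∎

**The formula.** Form a finite automaton whose states are the pairs $(\mathrm{pr}(p),v_\ell(p))$ of systems. The pairs of models of $\varphi$ are initial, and each transition $p\xrightarrow{a}p'$ gives an $a$-transition between the corresponding pairs.

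Redirecting a transition to another system with the same pair preserves the pair of its source. Working backwards along a finite run of the automaton, we can therefore realise it by a path from a model. So the viable observations are exactly the sequences of views and actions of its runs.

For a set $A$ of pairs, let $A_{t,a}$ be the set of $a$-successors of those members of $A$ that have view $t$. Take the greatest solution of the equations
$$X_A=\bigwedge_{t\in V_\ell}(\neg\theta_t\vee\xi_{A,t}),\qquad
\xi_{A,t}=\begin{cases}\bigwedge_a[a]X_{A_{t,a}}&\text{if some member of }A\text{ has view }t,\\ \mathsf{ff}&\text{otherwise.}\end{cases}$$
Its component at the set of initial pairs can be written with nested greatest fixpoints as a formula $\varphi'$ of sHML[HML]. It says that all observations are viable.

Clearly $\varphi$ implies $\varphi'$. By Lemma 24, $\varphi'\wedge\neg\varphi$ has no finite-state model, so it has no model at all. This proves condition 3.

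**The monitor.** The monitor stores a set $A$, starting with the initial pairs, and a flag marking the first step. On view $t$ and action $a$, it moves to $A_{t,a}$. It raises an alarm when no member of $A$ has the current view. It therefore rejects no model.

For an alarm at the first step, use any finite-state model of $\varphi$ as the substitute. Consider instead a later alarm $(A_{t,a},t')$, reached without an earlier alarm. Some pair in $A$ has view $t$. A system realising that pair has an $a$-successor whose view agrees with $t'$ to depth $\ell-1$, and the pair of this successor lies in $A_{t,a}$. Use as the substitute a finite-state system with such a pair. One exists by the finite model property, since pairs are definable in recHML.

These replacements preserve the $(\ell-1)$-views of the replaced states. By induction on depth, they preserve the $\ell$-views of all states reached before an alarm. Every observation of the monitored system thus comes from a run of the automaton, including the observations that continue into a substitute. All of them are viable, so the monitored system satisfies $\varphi'$, and hence $\varphi$. This proves condition 4. ∎
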